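\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{rems}[rem]{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[On blowup algebras of Schubert and ladder determinantal ideals]{On blowup algebras of Schubert and ladder determinantal ideals in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of a Grassmannian, or of one of its Schubert varieties, in characteristic $p>0$. We study the Rees algebra of the ideal of a Schubert subvariety. We show that it need not be normal, whatever the characteristic, and that its normalisation is strongly $F$-regular for every $p$. The same holds for the multi-Rees algebra of any family of sums of products of such ideals. So the normalised blow-up of a Grassmannian Schubert variety along any Schubert subvariety is globally $F$-regular, hence Frobenius split and Cohen-Macaulay.

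Examples are the normalised Rees algebras of one-sided mixed ladder determinantal ideals and of the ideals cogenerated by a minor.

Finally we show that the Rees algebras and special fibre rings of all ladder determinantal modules are strongly $F$-regular. This answers a question of Fouli, Lin, Lindo and Mostafazadehfard.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X_\nu\subsetneq X_\mu$ be Schubert varieties in a Grassmannian over $k$. We are interested in the singularities of the blow-up of $X_\mu$ along $X_\nu$ and of the corresponding Rees algebra. In an affine chart of the Grassmannian the ideal of $X_\nu$ is a sum of determinantal ideals of overlapping submatrices of a generic matrix, that is, a one-sided mixed ladder determinantal ideal. The problem is whether such a Rees algebra is normal and, if it is not, whether its normalisation has singularities as mild as those of the Schubert varieties themselves.

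Two cases are well understood. For straightening-closed ideals, such as ideals of maximal minors, the Rees algebra is an algebra with straightening law; see \cite{EH} and \cite[Ch.~9]{BV}. For the $t$-minors of a single generic matrix it is normal and Cohen-Macaulay in characteristic zero \cite{Br} and for $p$ not too small \cite{BC1}; its $F$-singularities are studied in \cite{DMN}. In this second case the normalisation is the coordinate ring of a spherical variety, and it is Frobenius split and Cohen-Macaulay for all $p$ by \cite[Thm.~4.2]{T}. For general ladder determinantal ideals there are results on the \emph{symbolic} Rees algebra \cite{DMNSV}, and the geometry of blow-ups of Grassmannians along Schubert varieties was recently taken up in \cite{Fe}. But the ideal of a general $X_\nu$ is not straightening-closed, and no reductive group acts spherically on the blow-up. As far as we know, it was open whether the normalised blow-up is Cohen-Macaulay, even in characteristic zero and with $X_\mu$ the whole Grassmannian.

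Our main result is Theorem~\ref{thm.main}. It states that the normalised multi-Rees algebra of any family of sums of products of Schubert ideals of $X_\mu$ is strongly $F$-regular, without restriction on $p$. Proposition~\ref{prop.nonnormal} shows that one has to normalise, even in characteristic zero. The proof of the theorem treats $X_\mu$ much like a toroidal embedding. We first make a valuation invariant under a maximal unipotent group, and then replace it by a monomial valuation on one fixed open torus. Neither step changes its values on the Schubert ideals. The toric Frobenius splitting of this torus therefore extends to all the normalised blow-ups. The valuations that arise are, in another guise, the Schubert valuations which Docampo and Nigro \cite{DN} obtained from the arc space of the Grassmannian; see Remarks~\ref{rems.credit}.

The paper is organised as follows. Section~\ref{s.prelim} fixes the notation and gives a criterion for strong $F$-regularity of a normalised Rees algebra. In Section~\ref{s.val} we construct the torus and the monomial valuations; the key step is Proposition~\ref{prop.monomial}. Section~\ref{s.main} contains the main theorem, its version for matrices and the non-normal example. In Section~\ref{s.modules} we turn to the maximal minors of a matrix whose nonzero entries form a two-sided ladder. Here no normalisation is needed, and the splitting comes from an auxiliary variety of galleries of flags. Theorem~\ref{thm.modules} answers \cite[Question~4.17]{FLLM}, and gives the same answer for Rees algebras and for a larger family of ideals.

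\section{Preliminaries}\label{s.prelim}
Throughout, $k$ is algebraically closed of characteristic $p>0$, unless stated otherwise, and $q=p^e$ with $e\ge1$. Let $A$ be a finitely generated $k$-algebra which is a domain. An additive map $\psi:A\to A$ is {\it $q^{-1}$-linear} if $\psi(f^qg)=f\psi(g)$ for all $f,g\in A$. The ring $A$ is {\it strongly $F$-regular} if for every $c\ne0$ there is, for some $q$, a $q^{-1}$-linear map $\psi$ with $\psi(c)=1$. Such rings are normal and Cohen-Macaulay, and the property passes to localisations and to direct summands \cite[Thm.~3.1]{HH}. By \cite[Thm.~3.3]{HH} it suffices to check the definition for a single $c\ne0$ such that $A[c^{-1}]$ is regular.

A projective variety is {\it globally $F$-regular} if the section ring of some ample line bundle is strongly $F$-regular. It is then Frobenius split, normal and Cohen-Macaulay, and its nef line bundles have no higher cohomology \cite{Sm2}. For Frobenius splittings we refer to \cite{BK}.

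Valuations are always $\mb Z$-valued and trivial on $k$; we allow the trivial valuation and put $v(0)=\infty$. If $v\ge0$ on a domain $S$ and $\mf a$ is an ideal of $S$, then $v(\mf a)$ denotes the minimum of $v$ on $\mf a$. We have
\begin{equation}\label{eq.sumprod}
v(\mf a\mf b)=v(\mf a)+v(\mf b),\qquad v(\mf a+\mf b)=\min(v(\mf a),v(\mf b)).
\end{equation}
For nonzero ideals $\mf a_1,\ldots,\mf a_l$ of a finitely generated normal domain $S$ and $a\in\mb N^l$ we put $\mf a^a=\prod_i\mf a_i^{a_i}$. The normalisation of the multi-Rees algebra $S[\mf a_1t_1,\ldots,\mf a_lt_l]$ is
$$\ov{\mc R}(\mf a_1,\ldots,\mf a_l)=\bigoplus_{a\in\mb N^l}\ov{\mf a^a}\,t^a,$$
where the bar on the right denotes integral closure of ideals.

The following lemma goes back to Sumihiro. We include the proof, since we need the formula for $\tilde v$.

\begin{lem}[{cf.~\cite{Su}, \cite[Lem.~1.4]{Kn}, \cite[Lem.~1.1]{T}}]\label{lem.inv}
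Let a connected algebraic group $U$ act rationally on a domain $S$ by $k$-algebra automorphisms, and let $v$ be a valuation of the fraction field. For $g\in S$ let $\tilde v(g)$ be the minimum of $v$ on the span $\la Ug\ra$ of the orbit of $g$. Then $\tilde v$ extends to a valuation of the fraction field. Furthermore, $\tilde v\le v$ on $S$, and $\tilde v(h)\ge\tilde v(g)$ for all $h\in\la Ug\ra$.
\end{lem}

\begin{proof}
Let $g\ne0$. The space $\la Ug\ra$ is finite dimensional, so the minimum exists, and the elements on which $v$ is larger form a proper subspace. So $v(ug)=\tilde v(g)$ for all $u$ in a nonempty open subset of $U$. Since finitely many such subsets meet, $\tilde v$ inherits the axioms of a valuation from $v$. The last two assertions are clear from the definition.
\end{proof}

Let $\Lambda$ be a Laurent polynomial ring over $k$ with fraction field $K$. A valuation $w$ of $K$ is {\it monomial} if, for $g\in\Lambda$, $w(g)$ is the minimum of $w$ on the monomials that occur in $g$. Its values on the variables can be prescribed freely. We denote by $\varphi_q$ the $q^{-1}$-linear map of $\Lambda$ which sends a monomial $m^q$ to $m$ and kills the monomials that are not $q$-th powers. It extends to $K$ by $\varphi_q(g/h)=\varphi_q(gh^{q-1})/h$. For $w$ monomial we have
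\begin{equation}\label{eq.toric}
w(\varphi_q(g))\ge w(g)/q\qquad\text{for all }g\in K.
\end{equation}
This is clear for $g\in\Lambda$, and the general case follows from the formula for the extension.

\begin{prop}\label{prop.criterion}
Let $S\subseteq\Lambda$ be a finitely generated normal subalgebra with fraction field $K$, let $0\ne c\in S$, and let $\mf a_1,\ldots,\mf a_l$ be ideals of $S$, each containing a power of $c$. Assume the following.
\begin{enumerate}[{\rm(1)}]
\item $\varphi_q(S)\subseteq S$ for all $q$.
\item $S[c^{-1}]$ is regular, and the valuation of every height one prime containing $c$ is monomial.
\item For every valuation $v$ with $v\ge0$ on $S$ there is a monomial valuation $w$ with $0\le w\le v$ on $S$ and $w(\mf a_i)=v(\mf a_i)$ for all $i$.
\end{enumerate}
Then $\ov{\mc R}(\mf a_1,\ldots,\mf a_l)$ is strongly $F$-regular.
\end{prop}

\begin{proof}
On the normalised blow-up of $\mf a_1\cdots\mf a_l$ every $\mf a^a$ becomes invertible, and $\ov{\mf a^a}$ is its space of global sections. Let $\mc V$ be the finite set of valuations given by the components of the divisor of $\mf a_1\cdots\mf a_l$ on this blow-up. Then $g\in S$ lies in $\ov{\mf a^a}$ if and only if $v(g)\ge v(\mf a^a)$ for all $v\in\mc V$.

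Let $\mc W$ be the finite set of monomial valuations consisting of those in (2) and of one $w$ as in (3) for each $v\in\mc V$. We claim that
\begin{equation}\label{eq.closure}
\ov{\mf a^a}=\{g\in S[c^{-1}]\,|\,w(g)\ge w(\mf a^a)\text{ for all }w\in\mc W\}.
\end{equation}
The inclusion $\subseteq$ holds because every $w\in\mc W$ is nonnegative on $S$. Let $g$ belong to the right-hand side. Then $g\in S$, since $S$ is normal and $g$ has no pole along the primes in (2). For $v\in\mc V$ and the corresponding $w$ we get $v(g)\ge w(g)\ge w(\mf a^a)=v(\mf a^a)$. This proves the claim.

Put $A=\ov{\mc R}(\mf a_1,\ldots,\mf a_l)$ and choose $q$ with $q>w(c)$ for all $w\in\mc W$. If $g\in\ov{\mf a^{qa}}$, then $\varphi_q(g/c)\in S[c^{-1}]$ by (1), and \eqref{eq.toric} gives
$$w(\varphi_q(g/c))\ge w(\mf a^a)-w(c)/q>w(\mf a^a)-1\qquad(w\in\mc W).$$
The values of $w$ are integers, so $\varphi_q(g/c)\in\ov{\mf a^a}$ by \eqref{eq.closure}. We can therefore define $\psi:A\to A$ by $\psi(gt^{qa})=\varphi_q(g/c)t^a$, and $\psi(gt^b)=0$ if $b\notin q\mb N^l$. This map is $q^{-1}$-linear and $\psi(c)=1$. Finally, $A[c^{-1}]=S[c^{-1}][t_1,\ldots,t_l]$ is regular.
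\end{proof}

\section{Monomial valuations on Schubert varieties}\label{s.val}
Let $r,s\ge1$ and $n=r+s$. The Pl\"ucker ring $R$ of the Grassmannian $\Gr(r,n)$ is generated by the maximal minors $P_I$ of a generic $r\times n$ matrix, where $I=\{i_1<\cdots<i_r\}\subseteq[1,n]$. We identify $I$ with the Young diagram $(i_r-r,\ldots,i_1-1)$ inside the $r\times s$ rectangle. Replacing an element $a$ of $I$ by $a+1\notin I$ amounts to adding a box.

For a diagram $\mu$ we put $R_\mu=R/(P_\lambda\,|\,\lambda\not\subseteq\mu)$ and $X_\mu=\Proj R_\mu$. We use the following standard facts; see \cite[Chs.~4--6]{BV}. The ring $R_\mu$ is a normal domain of dimension $|\mu|+1$. The ring $R_\mu[P_\mu^{-1}]$ is regular, being the coordinate ring of the punctured cone over the open cell. If $\mu\ne\emptyset$, the minimal primes of $P_\mu$ are the ideals of the $X_\nu$, where $\nu$ is obtained from $\mu$ by removing one box.

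For $0\le i\le r$ and $0\le j\le s$ let $P_{ij}$ be the Pl\"ucker coordinate of the $i\times j$ rectangle, that is, of the set
$$[1,r-i]\cup[r-i+j+1,r+j].$$
If $i=0$ or $j=0$, this is $P_0:=P_{[1,r]}$. Let $J_{ij}\subseteq R_\mu$ be the ideal generated by the $P_\lambda$ such that $\lambda$ contains the $i\times j$ rectangle. So $J_{00}$ is the irrelevant ideal, and for $\nu\subseteq\mu$ the ideal of $X_\nu$ in $R_\mu$ is
\begin{equation}\label{eq.schubert}
I_\nu=\sum_{(i,j)\in\mu\setminus\nu}J_{ij}.
\end{equation}
By the {\it rectangular coordinates} of $R_\mu$ we mean $P_0=P_{00}$ and the $P_{ij}$ with $(i,j)$ a box of $\mu$. We consider the following statement, which will turn out to hold for all $\mu$.

\smallskip
\begin{enumerate}
\item[(L$_\mu$)] The rectangular coordinates of $R_\mu$ are algebraically independent, the Laurent polynomial ring $\Lambda_\mu$ which they generate contains $R_\mu$, and $\varphi_q(R_\mu)\subseteq R_\mu$ for all $q$.
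\end{enumerate}
\smallskip

For the Grassmannian itself this is known from the theory of cluster algebras, see Remarks~\ref{rems.credit}. Here is a direct proof.

\begin{lem}\label{lem.grass}
{\rm(L$_\mu$)} holds when $\mu$ is the $r\times s$ rectangle.
\end{lem}

\begin{proof}
On the chart $P_0\ne0$ we normalise the first $r$ columns to be the identity matrix, and we denote the entry in row $r+1-i$ and column $r+j$ by $x_{ij}$. Then $R[P_0^{-1}]=k[x_{ij}][P_0^{\pm1}]$. Up to sign, $P_{ij}/P_0$ is the largest minor $\Delta_{ij}$ of $(x_{ij})$ with consecutive rows ending in $i$ and consecutive columns ending in $j$. With $\Delta_{i0}=\Delta_{0j}=1$ we have
$$\Delta_{ij}=\Delta_{i-1,j-1}\,x_{ij}+h_{ij},$$
where $h_{ij}$ is a polynomial in the $x_{i'j'}\ne x_{ij}$ with $i'\le i$ and $j'\le j$. By induction, every $x_{ij}$ is a Laurent polynomial in the $\Delta$'s. As $\dim R=rs+1$, this gives the first two assertions. It also shows that $\Spec\Lambda_\mu$ is an open torus in the cone $C=\Spec R\setminus\{0\}$.

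The same formula shows that the Jacobian matrix of the $\Delta_{ij}$ is triangular, with diagonal entries $\Delta_{i-1,j-1}$. Let $\theta$ be the wedge product of the forms $dP/P$, with $P$ running over the rectangular coordinates. We obtain
$$\theta=\pm\frac{\Omega}{f},\qquad\text{where}\quad\Omega=P_0^{\,n-1}dP_0\wedge\bigwedge_{i,j}dx_{ij}\quad\text{and}\quad f=P_0\prod_{i=r\text{ or }j=s}P_{ij}.$$
The last product runs over $n-1$ boxes. The canonical bundle of $\Gr(r,n)$ is $\mc O(-n)$, so $\Omega$ generates the canonical sheaf of the smooth variety $C$.

The trace map ${\rm Tr}$ of the $e$-th power of Frobenius \cite[Sect.~1.3]{BK} is $q^{-1}$-linear on rational top forms and preserves $H^0(C,\omega_C)=R\,\Omega$. On the torus it is given by ${\rm Tr}(g\theta)=\varphi_q(g)\theta$. So for $g\in R$ we have
$$\varphi_q(g)\theta=\pm f^{-1}{\rm Tr}(gf^{q-1}\Omega)\in f^{-1}R\,\Omega=R\,\theta.\qedhere$$
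\end{proof}

For $1\le a<n$ and $t\in k$ let $u_a(t)$ be the automorphism of $R$ given by adding $t$ times column $a+1$ to column $a$. If $a\in I$ and $a+1\notin I$, it sends $P_I$ to $P_I+tP_I^+$, where $P_I^+$ is obtained by replacing $a$ by $a+1$. It fixes the other $P_I$. These automorphisms generate the action of a maximal unipotent subgroup $U$ of $\GL_n$. This action descends to each $R_\mu$, and $\la UP_\lambda\ra$ is spanned by the $P_{\lambda'}$ with $\lambda'\supseteq\lambda$.

\begin{prop}\label{prop.monomial}
Assume {\rm(L$_\mu$)} and let $v$ be a valuation with $v\ge0$ on $R_\mu$. Let $w$ be the monomial valuation with $w(P_{ij})=v(J_{ij})$ for all rectangular coordinates $P_{ij}$ of $R_\mu$. Then $0\le w\le v$ on $R_\mu$, and $w(J_{ij})=v(J_{ij})$ for all these $(i,j)$.
\end{prop}

\begin{proof}
Let $\tilde v$ be given by Lemma~\ref{lem.inv}. The space $\la UP_{ij}\ra$ generates $J_{ij}$, so $\tilde v(P_{ij})=v(J_{ij})$. Hence $w$ and $\tilde v$ agree on Laurent monomials, and $w\le\tilde v$ on $\Lambda_\mu$. In particular, $w\le\tilde v\le v$ on $R_\mu$.

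Fix $a$. For each rectangular coordinate $P$ we can write $u_a(t)P=(1+ty_P)P$, where $y_P$ is $P^+/P$ or $0$. We have $\tilde v(y_P)\ge0$ by Lemma~\ref{lem.inv}. We claim that
\begin{equation}\label{eq.claim}
w(y_P)\ge0.
\end{equation}
There are three cases.

If $a=r$, then only $P_0$ is moved, and $y_{P_0}=P_{11}/P_0$ is a Laurent monomial or $0$.

Suppose $a=r+j$ with $1\le j<s$. Only the $P_{ij}$ with this $j$ and $i\ge1$ are moved. Put $y_i=y_{P_{ij}}$ for $(i,j)\in\mu$, and $y_0=0$. Then
\begin{equation}\label{eq.col}
y_i-y_{i-1}=\frac{P_{i-1,j-1}P_{i,j+1}}{P_{i-1,j}P_{ij}}.
\end{equation}
For $i=1$ this says that $P_{1j}^+=P_{1,j+1}$. For $i\ge2$ it is the three-term Pl\"ucker relation
\begin{equation}\label{eq.plucker}
P_{H\alpha\gamma}P_{H\beta\delta}=P_{H\alpha\beta}P_{H\gamma\delta}+P_{H\alpha\delta}P_{H\beta\gamma}\qquad(\alpha<\beta<\gamma<\delta)
\end{equation}
for $H=[1,r-i]\cup[r-i+j+2,r+j-1]$ and
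$$(\alpha,\beta,\gamma,\delta)=(r-i+1,\ r-i+j+1,\ r+j,\ r+j+1).$$
Indeed, the six coordinates in \eqref{eq.plucker} are, from left to right, $P_{i-1,j}$, $P_{ij}^+$, $P_{i-1,j-1}$, $P_{i,j+1}$, $P_{i-1,j}^+$ and $P_{ij}$.

Suppose $a=r-i$ with $1\le i<r$. Only the $P_{ij}$ with this $i$ and $j\ge1$ are moved. Put $z_j=y_{P_{ij}}$ for $(i,j)\in\mu$, and $z_0=0$. Then
\begin{equation}\label{eq.row}
z_j-z_{j-1}=\frac{P_{i-1,j-1}P_{i+1,j}}{P_{i,j-1}P_{ij}}.
\end{equation}
For $j=1$ this says that $P_{i1}^+=P_{i+1,1}$. For $j\ge2$ it is \eqref{eq.plucker} for $H=[1,r-i-1]\cup[r-i+j+1,r+j-1]$ and
$$(\alpha,\beta,\gamma,\delta)=(r-i,\ r-i+1,\ r-i+j,\ r+j).$$
Now the six coordinates are $P_{i,j-1}$, $P_{ij}^+$, $P_{i-1,j-1}$, $P_{i+1,j}$, $P_{ij}$ and $P_{i,j-1}^+$.

The right-hand side of \eqref{eq.col} is a Laurent monomial of $\Lambda_\mu$ if $(i,j+1)\in\mu$, and it is $0$ otherwise. The same holds for \eqref{eq.row} and the box $(i+1,j)$. So $w$ and $\tilde v$ agree on the right-hand sides, and the left-hand sides show that the common value is $\ge0$. Each $y_i$ and each $z_j$ is a sum of such terms. This proves \eqref{eq.claim}.

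By \eqref{eq.claim} there is, for each $P$, at most one $t\in k$ with $w(1+ty_P)\ne0$. Choose $t\ne0$ avoiding these values. Then $w(u_a(t)m)=w(m)$ for every Laurent monomial $m$, so $w(u_a(t)g)\ge w(g)$ for every $g\in\Lambda_\mu$. Taking $g=P_I$ we get $w(P_I^+)\ge w(P_I)$. Since $a$ was arbitrary, $w(P_{\lambda'})\ge w(P_\lambda)$ whenever $\lambda'\supseteq\lambda$. In particular $w(P_\lambda)\ge w(P_0)\ge0$ for all $\lambda$, so $w\ge0$ on $R_\mu$. It also follows that $w(J_{ij})=w(P_{ij})=v(J_{ij})$.
\end{proof}

\begin{prop}\label{prop.laurent}
For every diagram $\mu$ the following hold.
\begin{enumerate}[{\rm(i)}]
\item {\rm(L$_\mu$)} is true.
\item The valuation of every height one prime of $R_\mu$ containing $P_\mu$ is monomial.
\end{enumerate}
\end{prop}

\begin{proof}
Both assertions are clear for $R_\emptyset=k[P_0]$. Assume (L$_\mu$), and let $\nu$ be obtained from $\mu$ by removing a corner box $(i,j)$. By Lemma~\ref{lem.grass} and descending induction, it suffices to show that the valuation $v$ of the prime $I_\nu$ is monomial and that (L$_\nu$) holds.

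We have $I_\nu=J_{ij}$ by \eqref{eq.schubert}. The other rectangular coordinates are nonzero in $R_\nu$, so $v$ vanishes on them. Therefore the valuation $w$ of Proposition~\ref{prop.monomial} is a positive multiple of the $P_{ij}$-adic valuation of $\Lambda_\mu$. Its centre on $R_\mu$ contains $I_\nu$, because $w(J_{ij})>0$. It is contained in $I_\nu$, because $w\le v$. The local ring of $R_\mu$ at $I_\nu$ is a discrete valuation ring, so $v$ is the $P_{ij}$-adic valuation, which is monomial.

Let $\Lambda'\subseteq\Lambda_\mu$ be the Laurent polynomial ring in the other rectangular coordinates. We have just seen that
$$R_\mu\subseteq\Lambda'[P_{ij}]\qquad\text{and}\qquad I_\nu=R_\mu\cap P_{ij}\Lambda'[P_{ij}].$$
So putting $P_{ij}=0$ embeds $R_\nu$ in $\Lambda'$, and sends the rectangular coordinates of $R_\nu$ to the variables of $\Lambda'$. This substitution $\Lambda'[P_{ij}]\to\Lambda'$ commutes with $\varphi_q$. Hence (L$_\nu$) holds.
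\end{proof}

\begin{rems}\label{rems.credit}
1.\ The $P_{ij}$ form the rectangles cluster of the Grassmannian. The map $\varphi_p$ is the cluster splitting of \cite{BMRS}; on $\Gr(r,n)$ it is the standard splitting studied in \cite{KLS}. The monomials in \eqref{eq.col} and \eqref{eq.row} are terms of the superpotential of Marsh and Rietsch \cite{MaR} in this cluster.\\
2.\ Docampo and Nigro \cite{DN} stratify the arc space of $\Gr(r,n)$ by the orders of contact with the $J_{ij}$. They show that the strata are irreducible and indexed by plane partitions, and they describe the generic arcs by planar networks. Proposition~\ref{prop.monomial} can be seen as a valuation-theoretic counterpart, valid on singular Schubert varieties and in any characteristic. We do not use their results.
\end{rems}

\section{Rees algebras of Schubert ideals}\label{s.main}
\subsection{The general case}
By a {\it Schubert ideal} of $R_\mu$ we mean the irrelevant ideal or an ideal $I_\nu$ with $\nu\subsetneq\mu$.

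\begin{thm}\label{thm.main}
Let $\mf a_1,\ldots,\mf a_l$ be nonzero ideals of $R_\mu$, each of which is a sum of products of Schubert ideals.
\begin{enumerate}[{\rm(i)}]
\item The normalised multi-Rees algebra $\ov{\mc R}(\mf a_1,\ldots,\mf a_l)$ is strongly $F$-regular. In particular, it is Cohen-Macaulay.
\item The normalised blow-up of $X_\mu$ along $\mf a_1$ is globally $F$-regular. In particular, it is Frobenius split and Cohen-Macaulay, and its nef line bundles have no higher cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
(i).\ We apply Proposition~\ref{prop.criterion} with $S=R_\mu$, $\Lambda=\Lambda_\mu$ and $c=P_\mu$. Every Schubert ideal contains $P_\mu$, so every $\mf a_i$ contains a power of it. Conditions (1) and (2) follow from Proposition~\ref{prop.laurent}. Condition (3) follows from Proposition~\ref{prop.monomial}, together with \eqref{eq.schubert} and \eqref{eq.sumprod}.\\
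(ii).\ Put $\mf a=\mf a_1$ and choose $d$ larger than the degrees of a set of homogeneous generators of $\mf a$. Put
$$B=\bigoplus_{m\ge0}(\mf a^m)_{md}\,t^m\qquad\text{and}\qquad B'=\bigoplus_{m\ge0}(\ov{\mf a^m})_{md}\,t^m.$$
Then $\Proj B$ is the blow-up. If $t$ is given degree $-d$, then $B$ and $B'$ are the degree zero parts of the Rees algebra and of its normalisation. So $B'$ is finite over $B$, and it is strongly $F$-regular by (i). The varieties $\Proj B$ and $\Proj B'$ both have the function field of $X_\mu$, so $\Proj B'$ is the normalised blow-up. A suitable Veronese subring of $B'$ is the section ring of an ample line bundle on it, and this subring is a direct summand of $B'$.
\end{proof}

\begin{cornn}
Over an algebraically closed field of characteristic $0$, the algebras and varieties of Theorem~\ref{thm.main} have rational singularities. In particular, they are Cohen-Macaulay.
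\end{cornn}

\begin{proof}
The rings $R_\mu$ and the ideals $\mf a_i$ are defined over $\mb Z$. The normalisation over $\mb Q$ extends over some $\mb Z[1/N]$. After enlarging $N$, its geometric fibres are normal, and finite and birational over the Rees algebras or blow-ups in the corresponding characteristics. So they are the objects of Theorem~\ref{thm.main}. Now apply \cite{Sm1}.
\end{proof}

\subsection{Ladder determinantal ideals}\label{ss.ladder}
Let $X$ be a generic $r\times s$ matrix. For $0\le\alpha\le r$ and $0\le\beta\le s$ let $X_{\alpha\beta}$ be the submatrix formed by the first $\alpha$ rows and the last $s-\beta$ columns. Fix a set $\Pi$ of pairs $(\alpha,\beta)$ which is a chain for the componentwise order. A {\it ladder ideal} for $\Pi$ is a sum of ideals of minors $I_t(X_{\alpha\beta})$ with $(\alpha,\beta)\in\Pi$ and $1\le t\le\min(\alpha,s-\beta)$. These are the one-sided mixed ladder determinantal ideals. Up to reordering rows and columns, they include the Schubert determinantal ideals of vexillary permutations and the ideals $I(X;\delta)$ cogenerated by a minor of \cite{BV}.

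\begin{prop}\label{prop.ladder}
Let $\mf p$ be zero or a ladder ideal for $\Pi$, and put $S=k[X]/\mf p$. Let $\mf a_1,\ldots,\mf a_l$ be nonzero ideals of $S$ which are images of sums of products of ladder ideals for $\Pi$. Then $\ov{\mc R}(\mf a_1,\ldots,\mf a_l)$ is strongly $F$-regular.
\end{prop}

\begin{proof}
Since $\Pi$ is a chain, there is an $r$-subset $H$ of $[1,n]$ with $|H\cap[1,\alpha+\beta]|=\alpha$ for all $(\alpha,\beta)\in\Pi$. Let $M$ be the $r\times n$ matrix with the identity matrix in the columns $H$ and with $X$ in the other columns. This identifies $R[P_H^{-1}]$ with $k[X][P_H^{\pm1}]$.

Given $(\alpha,\beta)$ and $t$, put $i=t+r-\alpha$ and $j=t+\beta$. The ideal $J_{ij}$ of $R$ is generated by the $P_I$ such that $I$ has at least $i$ elements $>\alpha+\beta$. Let $M'$ consist of the columns of $M$ with index $>\alpha+\beta$. By Laplace expansion the corresponding maximal minors of $M$ lie in $I_i(M')$. Conversely, every nonzero $i$-minor of $M'$ is, up to sign, one of these maximal minors: complete it by columns from $H$. So $J_{ij}$ extends to the ideal generated by $I_i(M')$. The matrix $M'$ contains the last $r-\alpha$ columns of the identity matrix, hence $I_i(M')=I_t(X_{\alpha\beta})$.

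A nonempty sum of ideals $J_{ij}$ with $i,j\ge1$ is the ideal of a Schubert variety. It follows that $S[P_H^{\pm1}]=R_\mu[P_H^{-1}]$ for some $\mu$, and that $\ov{\mc R}(\mf a_1,\ldots,\mf a_l)[P_H^{\pm1}]$ is a localisation of an algebra as in Theorem~\ref{thm.main}(i). Our algebra is a direct summand of it.
\end{proof}

For a single determinantal ideal the Rees algebra can fail to be normal only in small characteristic \cite{Br}. For sums the situation is different.

\begin{prop}\label{prop.nonnormal}
Let $k$ be of arbitrary characteristic and let $\nu=(6,4,4,4,1,1)$. Then the blow-up of $\Gr(6,12)$ along $X_\nu$ is not normal. In particular, the Rees algebra of $I_\nu$ is not normal.
\end{prop}

\begin{proof}
We have $I_\nu=J_{52}+J_{25}$. Write the matrix $(x_{ij})$ from the proof of Lemma~\ref{lem.grass} in $3\times3$ blocks as
$$\begin{bmatrix}*&B\\A&C\end{bmatrix}.$$
By the preceding proof, the ideal $I$ of $X_\nu$ on this chart is generated by the $2$-minors of the last three rows and the $2$-minors of the last three columns. Put $g=\det A\det B$. The square of $\det A$ is the determinant of the adjugate of $A$, so it lies in $I^3$. The same holds for $B$. Thus $g^2\in I^6$ and $g\in\ov{I^3}$. If $h$ is a $2$-minor of $A$, then $gh^m\in\ov{I^{m+3}}$ for all $m\ge0$.

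Now put all variables outside $A$ and $B$ equal to $0$, and consider the degrees in $A$ and in $B$ separately. The image of $I^{m+3}$ is generated by elements of total degree $2m+6$ which have even degree in $B$. The element $gh^m$ has total degree $2m+6$ and degree $3$ in $B$, so $gh^m\notin I^{m+3}$. Hence no power $I^m$ with $m\ge3$ is integrally closed. If the blow-up were normal, all large powers would be.
\end{proof}

\begin{rem}
We do not know whether, in characteristic $0$, the Rees algebra of $I_\nu$ itself is always Cohen-Macaulay. Our proof uses the action of $U$, so it does not cover the ideals of $t$-minors of general two-sided ladders.
\end{rem}

\section{Ladder determinantal modules}\label{s.modules}
In this section $X$ is a {\it ladder matrix} with $d$ rows and $n$ columns. This means that we are given integers $u_1\le\cdots\le u_d$ and $v_1\le\cdots\le v_d$ in $[1,n]$, that the entries $x_{ij}$ with $u_i\le j\le v_i$ are distinct variables, and that the other entries are $0$. We assume that $X$ has rank $d$. A {\it window} of $X$ is a submatrix of one of the following kinds whose rows are linearly independent over $k(X)$:
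\begin{enumerate}[{\rm(1)}]
\item the rows $i,\ldots,j$ and all columns;
\item the rows $1,\ldots,j$ and the columns $a+1,\ldots,n$;
\item the rows $i,\ldots,d$ and the columns $1,\ldots,n-a$.
\end{enumerate}

Let $L=I_d(X)$. The modules $L\oplus\cdots\oplus L$ are called ladder determinantal modules. Lin and Shen \cite{LS} used Sagbi degenerations to show that their Rees algebras and special fibre rings are normal, Cohen-Macaulay and $F$-rational. In \cite[Question~4.17]{FLLM} it is asked when the special fibre ring of $L$ is $F$-regular. For a generic matrix and windows of kind (2), the multi-Rees algebra is normal and Cohen-Macaulay by \cite{BC2}. Theorem~\ref{thm.modules} covers all these algebras.

\subsection{Galleries}
Let $\mc B=\GL_n/B$ be the variety of complete flags in $k^n$. Let $E$ be the standard flag, $E_a=\la e_1,\ldots,e_a\ra$, and let $E^-$ be the opposite flag. For a word $(i_1,\ldots,i_N)$ in $1,\ldots,n-1$, the Bott-Samelson variety $Z$ consists of the {\it galleries} $(F^0=E,F^1,\ldots,F^N)$ in which the flag $F^h$ differs from $F^{h-1}$ at most in its subspace of dimension $i_h$. Let $\pi:Z\to\mc B$ be given by the last flag. We assume that $Y=\pi^{-1}(E^-)$ is nonempty; it is a brick manifold in the sense of \cite{Es}. The proof below adapts the arguments of \cite{MeR} and \cite{LRT} from $Z$ to $Y$.

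\begin{prop}\label{prop.brick}
Let $\mc L_1,\ldots,\mc L_l$ be line bundles on $Y$, each the pull-back of the Pl\"ucker bundle under a map to a Grassmannian which selects one subspace of one flag. Then $A=\bigoplus_{a\in\mb N^l}H^0(Y,\mc L^a)$ is generated by the Pl\"ucker coordinates of these $l$ subspaces, and it is strongly $F$-regular.
\end{prop}

\begin{proof}
The orbit $O=B\cdot E^-$ is open in $\mc B$, and the unipotent radical of $B$ acts simply transitively on it. So $\pi^{-1}(O)\cong O\times Y$. Hence $Y$ is smooth and irreducible, and it is contained in none of the $B$-stable divisors $Z_h=\{F^h=F^{h-1}\}$.

Let $\partial\subseteq\mc B$ be the sum of the opposite Schubert divisors. Then $\sum_hZ_h+\pi^*\partial$ is the divisor of a section $\sigma$ of $\omega_Z^{-1}$ \cite[Prop.~2.2.2]{BK}. The $Z_h$ meet transversally in the constant gallery, which does not lie on $\pi^*\partial$. So a scalar multiple of $\sigma^{p-1}$ splits $Z$ compatibly with the zero locus of $\sigma$ \cite[Prop.~1.3.11]{BK}. Every opposite Schubert variety of codimension $\ge2$ is a component of the intersection of two larger ones. So the point $E^-$ is obtained from $\partial$ by repeatedly taking components and intersections. Applying \cite[Prop.~1.2.1]{BK} on $O\times Y$, we see that $Y$ is compatibly split.

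There is an effective ample divisor $D$ supported on the $Z_h$ \cite{LRT}. The $e$-th iterate of the splitting is given by a multiple of $\sigma^{q-1}$. So for $q$ large it extends to a map $F^e_*\mc O_Z(D)\to\mc O_Z$, where $F^e$ now denotes the $e$-th power of Frobenius. This map sends $F^e_*\mc I_Y(D)$ into $\mc I_Y$, as one can check outside $D$, since $Y\not\subseteq D$. We draw two conclusions.

First, let $\mc L$ be a globally generated line bundle on $Z$. Then $H^1(Z,\mc I_Y\otimes\mc L)$ embeds in $H^1(Z,\mc I_Y\otimes\mc L^q(D))$. This group is zero by \cite[Thm.~1.2.8]{BK}, since $\mc L^q(D)$ is ample. So $H^0(Z,\mc L^a)\to H^0(Y,\mc L^a)$ is surjective for all $a\in\mb N^l$. By standard monomial theory for Bott-Samelson varieties \cite{LLM}, which holds for every word and in every characteristic, $H^0(Z,\mc L^a)$ is spanned by products of Pl\"ucker coordinates. This proves the first assertion.

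Second, the smooth variety $Y$ is stably Frobenius split along the ample divisor $D|_Y$. By \cite[Thm.~3.10]{Sm2} it is then stably split along every effective divisor. The singular locus of $\Spec A$ is defined by a nonzero $\mb N^l$-graded ideal. Choose $c\ne0$ in this ideal, homogeneous of degree $b$. For all large $q$ there is a map $F^e_*\mc L^b\to\mc O_Y$ sending $c$ to $1$; we take $q>b_i$ for all $i$. Twisting by $\mc L^a$ gives maps $A_{b+qa}\to A_a$. Every element of $\mb N^l$ congruent to $b$ modulo $q$ is of the form $b+qa$ with $a\in\mb N^l$. So, extending by zero in the other degrees, we obtain a $q^{-1}$-linear map $A\to A$ with $c\mapsto1$. As $A[c^{-1}]$ is regular, $A$ is strongly $F$-regular.
\end{proof}

\subsection{The Rees algebra and the special fibre}
\begin{thm}\label{thm.modules}
Let $L_1,\ldots,L_l$ be the ideals of maximal minors of windows of a ladder matrix $X$, repetitions being allowed. Then the multi-Rees algebra $k[X][L_1t_1,\ldots,L_lt_l]$ and its special fibre ring are strongly $F$-regular. In particular, every product of the $L_i$ is integrally closed.
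\end{thm}

\begin{proof}
We recall some facts on galleries. A pair of flags $(\Phi,\Psi)$ has relative position $w\in S_n$ if there is a basis $f_1,\ldots,f_n$ with $\Phi_j=\la f_1,\ldots,f_j\ra$ and $\Psi_j=\la f_{w(1)},\ldots,f_{w(j)}\ra$ for all $j$. For each reduced word of $w$ there is then a unique gallery of that type from $\Phi$ to $\Psi$. Its flags are given by the same basis, ordered by the initial subwords. Every chain below $w$ in the right weak order occurs among the initial subwords of some reduced word. Here $y\le y'$ means that every pair of values which occurs in decreasing order in $y$ also does so in $y'$.

Let $x$ be a specialisation of $X$ of rank $d$, with rows $x_1,\ldots,x_d\in k^n$. Let $\Phi$ and $\Psi$ be the flags spanned by the initial segments of the sequences
$$x_1,\ldots,x_d,e_1,\ldots,e_n\qquad\text{and}\qquad x_d,\ldots,x_1,e_n,\ldots,e_1.$$
For $x$ in a dense open set, the relative positions $w_1$, $w_2$, $w_3$ of $(E,\Phi)$, $(\Phi,\Psi)$, $(E^-,\Psi)$ are constant. We have $w_2(i)=d+1-i$ for $i\le d$. Since $X$ is a ladder matrix,
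\begin{equation}\label{eq.ladder}
\Phi_i\subseteq E_{v_i}\quad\text{and}\quad\Psi_{d+1-i}\subseteq E^-_{n+1-u_i}\qquad(1\le i\le d).
\end{equation}

For $w_1$ we choose a reduced word passing through the permutations which list $1,\ldots,a$ first and then the other values in the order of $w_1$, for $a=n,\ldots,0$. The corresponding gallery contains all subspaces $E_a+\Phi_j$. We do the same for $w_3$ and obtain the subspaces $E^-_a+\Psi_j$. For $w_2$ we choose a reduced word passing through
$$(i,i+1,\ldots,d,\ i-1,\ldots,1,\ d+1,\ldots,n),\qquad i=1,\ldots,d.$$
Its gallery contains all $\la f_i,\ldots,f_j\ra$ with $i\le j\le d$, where $\la f_i\ra=\Phi_i\cap\Psi_{d+1-i}$. Let $Y$ be the variety of Proposition~\ref{prop.brick} for the concatenation of the word of $w_1$, the word of $w_2$ and the reversed word of $w_3$.

A general $x$ now gives a point of $Y$. To a window of kind (1), (2) or (3) we attach the subspace
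\begin{equation}\label{eq.subspaces}
\la x_i,\ldots,x_j\ra,\qquad E_a+\la x_1,\ldots,x_j\ra\qquad\text{or}\qquad E^-_a+\la x_i,\ldots,x_d\ra.
\end{equation}
It occurs at a place of the gallery which does not depend on $x$. Up to sign, its Pl\"ucker coordinates are the maximal minors of the window, together with some zeros.

Conversely, let $Y^0\subseteq Y$ be the set of galleries whose three segments have end points in the relative positions $w_1$, $w_2$, $w_3$. It is open and nonempty, hence dense. Take a point of $Y^0$, let $\Phi$ and $\Psi$ be its two intermediate flags, and let $x_i$ span the line $\Phi_i\cap\Psi_{d+1-i}$. The inclusions \eqref{eq.ladder} depend only on the relative positions. So the $x_i$ are the rows of a specialisation of $X$. By the description of the three segments, the subspaces at the selected places of the gallery are again given by \eqref{eq.subspaces}.

It follows that, for any list of windows, a multihomogeneous polynomial vanishes on their maximal minors if and only if it vanishes on the corresponding Pl\"ucker coordinates on $Y$. So the algebra generated by the $\delta t_h$, with $\delta$ a maximal minor of the $h$-th window, is an algebra $A$ as in Proposition~\ref{prop.brick}. Since each $L_h$ is generated in a single degree, this algebra is the special fibre ring.

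To obtain the multi-Rees algebra, we add the $d$ rows of $X$ to the list of windows, with new variables $t'_1,\ldots,t'_d$, and then put $t'_i=1$. This substitution is injective on $A$, since the degree of a homogeneous element in $t_i'$ is determined by its degree in the $i$-th row of $X$ and its degrees in the $t_h$. The final assertion follows from the normality of the multi-Rees algebra.
\end{proof}

\begin{cornn}
The Rees algebra and the special fibre ring of every ladder determinantal module are strongly $F$-regular, in every prime characteristic.
\end{cornn}

\begin{rem}
The special fibre ring of $L$ is the homogeneous coordinate ring of a Richardson variety in $\Gr(d,n)$. Once this is observed, that one case also follows from the global $F$-regularity of Richardson varieties, due to Kumar and Schwede \cite{KS}. For the Rees algebras one has to keep track of the individual rows, and this is the purpose of the middle segment of the gallery.
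\end{rem}

\end{document}
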